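\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\inc}{\subseteq}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

\title{Compatible subspaces and operator ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bounded selfadjoint operator $A$ on a Hilbert space, let $\cC(A)$ be the set of ranges of the projections $Q$ such that $AQ=Q^*A$. Corach, Maestripieri and Stojanoff showed that, for positive operators with closed range, $\cC(A)$ depends only on $R(A)$. We determine all pairs of selfadjoint operators such that $\cC(A)\inc\cC(B)$. In particular, positive operators $A,B$ with non closed ranges satisfy $\cC(A)=\cC(B)$ if and only if $R(A)=R(B)$ and $A^\dagger B$ is asymptotically a positive scalar at the bottom of the spectrum of $A$. By means of the Schur complement we also find the subspaces which are compatible with every positive operator having a prescribed range, closed or not. Finally, we show that a conjecture of the same authors, on projections which admit an $A$-adjoint, holds for $A$ exactly when $A$ is semidefinite and has closed range.
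\end{abstract}

\section{Introduction}

Let $\cH$ be a complex Hilbert space, $L(\cH)$ its algebra of bounded operators, and $A\in L(\cH)$ a selfadjoint operator. A closed subspace $\cS$ is \emph{compatible} with $A$ if the set
$$
\cP(A,\cS)=\{Q\in L(\cH):\ Q^2=Q,\ \ R(Q)=\cS,\ \ AQ=Q^*A\}
$$
has at least one element. We write $\cC(A)$ for the set of all such subspaces. The notion was introduced by Corach, Maestripieri and Stojanoff \cite{CMS1}; see also the earlier work of Hassi and Nordstr\"om \cite{HN}. For $A\ge0$ with closed range, Theorem 6.2 and Corollary 6.4 of \cite{CMS1} say that
\begin{equation}\label{old}
\begin{aligned}
\cS\in\cC(A)&\iff \cS+\ker A\ \text{ is closed}\iff \cS^\perp+R(A)\ \text{ is closed}\\
&\iff \cS\in\cC(B)\ \text{ for every } B\ge0 \text{ with } R(B)=R(A).
\end{aligned}
\end{equation}

Several criteria are now known for a single pair $(A,\cS)$ with $A\ge0$ arbitrary. They involve the Schur complement \cite{CMS2}, the angle between $\cS^\perp$ and $\ov{A(\cS)}$ \cite{CMS3}, the Hilbert space $R(A^{1/2})$ \cite{CMS4}, or range additivity \cite{ACM}. Andruchow, Chiumiento and Di Iorio y Lucero studied the geometry of $\cC(A)$ in \cite{ACD1}. In \cite{ACD2} they compared compatible subspaces with ranges of projections which merely have an adjoint. Each of these works deals with one fixed form.

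Here we ask what becomes of (\ref{old}) when the hypotheses on $A$ are removed. There are two questions: which operators have the same compatible subspaces, and which subspaces are compatible with all the positive operators having a given range. We answer both completely. To our knowledge, neither had been answered for non closed ranges.

The paper is arranged as follows.

Section 2 states the known results that we need.

In sections 3, 4 and 5 we prove the main result. \emph{For arbitrary selfadjoint $A,B\in L(\cH)$, the inclusion $\cC(A)\inc\cC(B)$ holds if and only if one of the following occurs:}
\begin{enumerate}
\item[(a)] $B$ is indefinite and it is a real multiple of $A$ (Proposition \ref{indef}).
\item[(b)] $B$ is semidefinite with closed range, and either one of $\ker B$, $R(B)$ is finite dimensional, or $\ker A\cap\ker B$ has finite codimension in both kernels (Theorem \ref{closed}).
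\item[(c)] $B$ is semidefinite with non closed range, $R(B)$ is a subspace of finite codimension of $R(A)$, and for some real $c\ne0$
$$
\lim_{\delta\to0}\ \|(A^\dagger B-c)\,\chi_\delta(A)\|=0
$$
(Theorem \ref{main}). Here $A^\dagger B$ is the reduced solution of $AX=B$, and $\chi_\delta$ is the characteristic function of $\{t:0<|t|<\delta\}$.
\end{enumerate}
Case (a) is essentially classical, and most of the work lies in (c). It shows that, once the range is not closed, $\cC(A)$ retains much more than $R(A)$. For example, if $A,B\ge0$ are compact and injective, then
$$
\cC(A)=\cC(B)\iff B=A(c+K)\quad\text{with } c>0 \text{ and } K \text{ compact}.
$$

In section 6 the subspace is fixed. For any $A\ge0$, we prove that $\cS$ is compatible with every $B\ge0$ such that $R(B)=R(A)$ if and only if
$$
\begin{gathered}
\cS^\perp+R(A)\ \text{ is closed,}\qquad\text{or}\\
\cS+\ker A\ \text{ is closed and }\ \cS^\perp\cap\ov{R(A)}\inc R(A)
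\end{gathered}
$$
(see Theorem \ref{always}). For closed $R(A)$, these are the two closedness conditions of (\ref{old}).

Section 7 concerns the conjecture in \cite[Remark 3.4]{CMS1}, according to which $\cS\in\cC(A)$ as soon as some projection onto $\cS$ admits an $A$-adjoint. Its Banach space version was disproved in \cite{ACD2}, where the question is also linked with the spectra of symmetrizable operators. We show that the hypothesis means that $\cS$ is compatible with \emph{some} positive operator with range $R(A)$. The conclusion fails for \emph{every} selfadjoint $A$ other than the semidefinite ones with closed range, even if the projection is required to be orthogonal (see Theorem \ref{conj}).

\section{Preliminaries}

The dimension of $\cH$ is arbitrary, and the scalar product is linear in the first variable. We put $u\otimes v=\ip{\,\cdot\,}{v}u$. The orthogonal projection onto a closed subspace $\cM$ is $P_\cM$, and $P$ always stands for $P_\cS$. An operator $T$ \emph{admits an $A$-adjoint} if $T^*A=AW$ for some $W\in L(\cH)$.

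\begin{teo}[Douglas \cite{Do}]\label{douglas}
For $A,B\in L(\cH)$ the following are equivalent:
\begin{enumerate}
\item $R(B)\inc R(A)$.
\item There is $C>0$ such that $\|B^*x\|\le C\|A^*x\|$ for all $x\in\cH$.
\item The equation $AX=B$ has a solution in $L(\cH)$.
\end{enumerate}
In that case exactly one solution has its range in $(\ker A)^\perp$. It is called the reduced solution and is denoted by $A^\dagger B$. Its kernel is $\ker B$.
\end{teo}

In particular, $T$ admits an $A$-adjoint if and only if $T^*R(A)\inc R(A)$. We use two other facts on operator ranges \cite{FW}. First, $R(A)+R(B)=R((AA^*+BB^*)^{1/2})$. Second, an operator range which has finite codimension in a closed subspace is closed.

For $A\ge0$, the \emph{Schur complement} $\Sigma(P,A)$ is the largest $X$ such that $0\le X\le A$ and $R(X)\inc\cS^\perp$ \cite{AT}. The next theorem gathers Lemma 3.2, Propositions 3.3 and 4.2, and Theorem 6.2 of \cite{CMS1}.

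\begin{teo}\label{cms}
Let $A$ be selfadjoint.
\begin{enumerate}
\item A projection $Q$ satisfies $AQ=Q^*A$ if and only if $\ker Q\inc A^{-1}(R(Q)^\perp)$.
\item $\cS\in\cC(A)\iff R(PA)=R(PAP)\iff \cS+A^{-1}(\cS^\perp)=\cH$.
\item If $A\ge0$ and $Q\in\cP(A,\cS)$, then $\Sigma(P,A)=A(1-Q)=(1-Q)^*A(1-Q)$.
\item If $A\ge0$ has closed range, then $\cS\in\cC(A)$ if and only if $\cS+\ker A$ is closed.
\end{enumerate}
\end{teo}

We write $T\in\Phi_+$ if the operator $T$ has closed range and finite dimensional kernel. Equivalently, $T$ is bounded below on a closed subspace of finite codimension; equivalently, there is no weakly null sequence of unit vectors with $Tx_n\to0$. The class $\Phi_+$ and the index $\dim\ker T-\operatorname{codim}R(T)$ are stable under compact perturbations, and the index is locally constant on $\Phi_+$ (see \cite[Chapter IV]{Ka}).

\section{Compatible subspaces, generic properties}

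In this section $A$ and $B$ are arbitrary selfadjoint operators.

\begin{lem}\label{basic}
The following properties hold:
\begin{enumerate}
\item $\cS\in\cC(A)$ if and only if there is $C>0$ such that $\|Ax\|\le C\|PAx\|$ for all $x\in\cS$.
\item If $T$ is invertible, then $\cS\in\cC(T^*AT)$ if and only if $T(\cS)\in\cC(A)$.
\item If a projection $Q$ onto $\cS$ admits an $A$-adjoint, then $\cS+\ker A=\ker A(1-Q)$. In particular, $\cS+\ker A$ is closed for every $\cS\in\cC(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 is Theorem \ref{douglas} applied to the inclusion $R(PA)\inc R(PAP)$. For item 2 use the map $Q\mapsto TQT^{-1}$. In item 3 we have $AQ=W^*A$ for some $W$. So $1-Q$ leaves $\ker A$ invariant, which gives one inclusion. The other follows by writing $x=Qx+(1-Q)x$.
\end{proof}

Case (a) rests on the classical fact that an indefinite Hermitian form is determined, up to a factor, by its neutral vectors (see \cite{Bo}). We include the short argument.

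\begin{pro}\label{indef}
If $B$ is indefinite, then $\cC(A)\inc\cC(B)$ if and only if $B=cA$ for some real $c\neq0$.
\end{pro}
\begin{proof}
Sufficiency is clear. By Lemma \ref{basic}, $\mathbb Cx\notin\cC(B)$ if and only if $\ip{Bx}{x}=0$ and $Bx\ne0$. Assume the inclusion, and fix $y$ with $\ip{By}{y}=-1$. Given $x$ with $\ip{Bx}{x}=1$, take $|\omega|=1$ such that $\operatorname{Re}\ip{Bx}{\omega y}=0$. The vectors $x\pm\omega y$ are $B$-neutral and $\operatorname{Re}\ip{B(x\pm\omega y)}{x}=1$. So they are $A$-neutral and do not lie in $\ker A$. Adding the two neutrality relations gives $\ip{Ax}{x}=a$, where $a=-\ip{Ay}{y}$. Thus the quadratic form of $A-aB$ vanishes on the non empty open set $\{x:\ip{Bx}{x}>0\}$. Hence $A=aB$, and $a\ne0$ because $A\ne0$.
\end{proof}

The next result shows that $\cC(A)$ detects $\ker A$ up to finite dimension.

\begin{pro}\label{kernel}
Let $\cN$ be a closed subspace of infinite codimension. If $\cS+\cN$ is closed for every $\cS\in\cC(A)$, then $\cN_0=\cN\cap\ker A$ has finite codimension in $\cN$.
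\end{pro}
\begin{proof}
Let $E_0=P_{\ker A}$, and let $E_1,E_2,\dots$ be the spectral projections of $A$ for the sets $\pm[2^k,2^{k+1})$, $k\in\mathbb Z$, in some order. Call a closed subspace \emph{graded} if it is invariant under every $E_j$. Every graded $\cS$ is compatible with $A$. Indeed, for $x\in\cS$ and $x_j=E_jx$,
$$
\|Ax_j\|\,\|x_j\|\le2|\ip{Ax_j}{x_j}|\le2\|PAx_j\|\,\|x_j\| .
$$
Since $P$ and $A$ commute with the $E_j$, summing squares gives $\|Ax\|\le2\|PAx\|$.

Suppose that $\dim(\cN\ominus\cN_0)=\infty$. We construct mutually orthogonal, finite dimensional, graded subspaces $\cL_n\inc\cN_0^\perp$ and unit vectors $w_n\in\cL_n$ such that
$$
\operatorname{dist}(w_n,\cN)\le 1/n\quad(n\text{ odd}),\qquad
\operatorname{dist}(w_n,\cN^\perp)\le 1/n\quad(n\text{ even}).
$$
At step $n$, the subspace $(\cN_0\oplus\cL_1\oplus\dots\oplus\cL_{n-1})^\perp$ is graded, and it contains a unit vector $u$ of $\cN$ (respectively, of $\cN^\perp$). For $m$ large, take $\cL_n=\operatorname{span}\{E_ju:j\le m\}$ and let $w_n$ be the normalization of $\sum_{j\le m}E_ju$.

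The subspace $\cS_0=\bigoplus_{n\text{ odd}}\cL_n$ is graded, so $\cS_0+\cN$ is closed. Therefore $D=P_{\cN^\perp}|_{\cS_0}:\cS_0\to\cN^\perp$ and its adjoint have closed ranges. Now $Dw_n\to0$ along the odd indices, while $D^*P_{\cN^\perp}w_n\to0$ and $\|P_{\cN^\perp}w_n\|\to1$ along the even ones. Hence
$$
\ker D=\cS_0\cap\cN\qquad\text{and}\qquad \cM:=\ker D^*=(\cS_0+\cN)^\perp
$$
are infinite dimensional. Moreover $A$ is injective on $\cS_0\cap\cN$, because $\cS_0\perp\cN_0$.

Choose orthonormal sequences $f_n\in A(\cS_0\cap\cN)$ and $g_n\in\cM$. Put $K=\sum2^{-n}g_n\otimes f_n$ and, for small $t>0$, $\cS_t=(1+tKA)\cS_0$. We have $A(1+tKA)=(1+tAK)A$, and $P_{\cS_t}(1+tAK)\to P_{\cS_0}$ in norm as $t\to0$. So the inequality of Lemma \ref{basic} passes from $\cS_0$ to $\cS_t$, and $\cS_t\in\cC(A)$ for small $t$. On the other hand, since $R(K)\inc\cM$,
$$
(\cS_t+\cN)\cap\cM=KA(\cS_0\cap\cN).
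$$
This is the range of a compact operator of infinite rank, so it is not closed. Then $\cS_t+\cN$ is not closed, a contradiction.
\end{proof}

\section{Comparison of operators: the closed range case}

Since $\cC(-B)=\cC(B)$, it remains to consider $B\ge0$.

\begin{teo}\label{closed}
Let $A$ be selfadjoint and let $B\ge0$ have closed range. The following are equivalent:
\begin{enumerate}
\item $\cC(A)\inc\cC(B)$.
\item One of $\ker B$, $R(B)$ is finite dimensional, or $\cN_0=\ker A\cap\ker B$ has finite codimension in $\ker A$ and in $\ker B$.
\end{enumerate}
\end{teo}
\begin{proof}
By Theorem \ref{cms}, condition 1 says that $\cS+\ker B$ is closed for all $\cS\in\cC(A)$.

\step{2 $\to$ 1:} If $\ker B$ has finite dimension or codimension, the sum is always closed. Otherwise let $\cS\in\cC(A)$. The operator range $\cS+\cN_0$ has finite codimension in the closed subspace $\cS+\ker A$, so it is closed. Then so is its finite dimensional extension $\cS+\ker B$.

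\step{1 $\to$ 2:} Let $\ker B$ and $R(B)$ be infinite dimensional. By Proposition \ref{kernel}, $\cN_0$ has finite codimension in $\ker B$, so $\dim\cN_0=\infty$. Suppose that $\cM=\ker A\ominus\cN_0$ is infinite dimensional. Take orthonormal sequences $u_n\in\cN_0$ and $w_n\in\cM$, and let $\cS$ be the closed span of the vectors $u_n+w_n/n$. Then $\cS\inc\ker A$, so $\cS\in\cC(A)$. But
$$
(\cS+\ker B)\cap\cM=\Big\{\sum\alpha_nw_n/n:\ \alpha\in\ell^2\Big\}
$$
is not closed, a contradiction.
\end{proof}

\section{Comparison of operators: the non closed range case}

We first make precise the asymptotic condition in (c) and show, by an index argument, that (c) is sufficient. For the converse we test the inclusion on subspaces built from vectors at very different spectral scales of $A$.

\begin{fed}
Let $A$ be selfadjoint. An \emph{$A$-null sequence} is a bounded sequence $(p_n)$ in $\ov{R(A)}$ such that $Ap_n\to0$. For $W\in L(\cH)$ and $c\in\mathbb C$, we write $W\approx_Ac$ if $(W-c)p_n\to0$ for every $A$-null sequence.
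\end{fed}

Every $A$-null sequence is weakly null, and satisfies $p_n-\chi_\delta(A)p_n\to0$ for each $\delta>0$. It follows that $W\approx_Ac$ if and only if $\|(W-c)\chi_\delta(A)\|\to0$ as $\delta\to0$.

\begin{pro}\label{suff}
Let $A$ be selfadjoint and $B\ge0$. Suppose that $R(B)$ is a subspace of finite codimension of $R(A)$, and that $A^\dagger B\approx_Ac$ for a real $c\ne0$. Then $\cC(A)\inc\cC(B)$.
\end{pro}
\begin{proof}
Note that $\ker A\inc\ker B$. Put $W=A^\dagger B+cP_{\ker A}$. Then $AW=B=W^*A$, and
\begin{equation}\label{W}
(W-c)x_n\to0\quad\text{whenever } (x_n)\text{ is bounded and } Ax_n\to0 .
\end{equation}
Also $R(W)=A^{-1}(R(B))$ has finite codimension, so that $W^*\in\Phi_+$.

Let $\cS\in\cC(A)$, $Q\in\cP(A,\cS)$ and $T=QW|_\cS\in L(\cS)$. Since $Q^*Ax=Ax$ for $x\in\cS$,
\begin{equation}\label{form}
\ip{QWy}{Ax}=\ip{By}{x}\qquad(x\in\cS,\ y\in\cH).
\end{equation}
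We claim that $T-it\in\Phi_+$ for every real $t$. Otherwise $(T-it)x_n\to0$ for a weakly null sequence of unit vectors of $\cS$. By (\ref{form}),
$$
\ip{Bx_n}{x_n}=\operatorname{Re}\ip{(T-it)x_n}{Ax_n}\to0 ,
$$
so $W^*Ax_n=Bx_n\to0$. As $(Ax_n)$ is weakly null and $W^*\in\Phi_+$, we get $Ax_n\to0$. By (\ref{W}), $(T-c)x_n\to0$. This forces $c=it$, which is impossible. Since $T-it$ is invertible for large $t$, the claim shows that $T$ is Fredholm of index $0$.

Let $x\in\ker T$. By (\ref{form}) with $y=x$ we have $Bx=0$, and then (\ref{form}) shows that $PAx\perp R(QW)$. If $PAx=0$, then $Ax=0$ by Lemma \ref{basic}, so $cx=Tx=0$. Thus $PA$ is injective on $\ker T$. In the chain
$$
R(T)\ \inc\ R(QW)\ \inc\ \cS\ominus PA(\ker T)
$$
both ends therefore have codimension $\dim\ker T$ in $\cS$, and $R(QW)=R(T)$. Finally, (\ref{form}) means that $PAQW=PB$. So $R(PB)=PA(R(T))=R(PBP)$, that is, $\cS\in\cC(B)$.
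\end{proof}

In the next three lemmas we assume that \emph{$A$ is selfadjoint, $B\ge0$, $R(B)$ is not closed and $\cC(A)\inc\cC(B)$}.

\begin{lem}\label{reduce}
$\ker A$ is a subspace of finite codimension of $\ker B$, and $R(A)\cap\ov{R(B)}\inc R(B)$.
\end{lem}
\begin{proof}
Let $v\in\ov{R(B)}\setminus R(B)$. Then $B^{-1}(\mathbb Cv)=\ker B\inc\{v\}^\perp$. By Theorem \ref{cms}, the hyperplane $\{v\}^\perp$ is not in $\cC(B)$. So it is not in $\cC(A)$, which means that
\begin{equation}\label{hyp}
A^{-1}(\mathbb Cv)\inc\{v\}^\perp .
\end{equation}
These vectors $v$ span $\ov{R(B)}$, so $\ker A\inc\ker B$. The codimension is finite by Lemma \ref{basic} and Proposition \ref{kernel}, applied to $\cN=\ker B$.

Hence $\cM=A^{-1}(\ov{R(B)})=(A(\ker B))^\perp$ has finite codimension. If $A(\cM)\not\inc R(B)$, the vectors $x\in\cM$ with $Ax\notin R(B)$ are dense in $\cM$, and they satisfy $\ip{Ax}{x}=0$ by (\ref{hyp}). Then $P_\cM AP_\cM=0$, so $A$ has finite rank. This contradicts $\ov{R(B)}\inc\ov{R(A)}$.
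\end{proof}

Both operators vanish on $\ker A$. By item 1 of Lemma \ref{basic}, their restrictions to $\ov{R(A)}$ inherit our assumptions. So from now on we may also assume that \emph{$A$ is injective}. Then $d=\dim\ker B$ is finite, and $\cM=(A(\ker B))^\perp$ has codimension $d$. By Lemma \ref{reduce} and Theorem \ref{douglas} there is $V\in L(\cH)$ with
\begin{equation}\label{V}
BV=AP_\cM,\qquad R(V)\inc\ov{R(B)},\qquad\ker V=\cM^\perp .
\end{equation}
By the \emph{columns} of an operator $X\in L(\ell^2,\cH)$ we mean the images of the standard basis vectors.

\begin{lem}\label{test}
Let $X,Y,Z\in L(\ell^2,\cH)$ have columns $x_n,y_n,z_n$ such that
$$
Ax_n=\lambda_ny_n,\qquad Vx_n=\mu_nz_n
$$
for some nonzero scalars $\lambda_n,\mu_n$. If $Y^*X-1$ is compact and $Z\in\Phi_+$, then $Y^*Z\in\Phi_+$.
\end{lem}
\begin{proof}
Deleting finitely many indices affects neither the hypotheses nor the conclusion, so we may suppose that $\|Y^*X-1\|<1$. Then $Q=X(Y^*X)^{-1}Y^*$ is a projection onto the closed span of the $x_n$. Its kernel is
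$$
\cS:=\ker Y^*=\{Ax_n:n\ge1\}^\perp=A^{-1}(R(Q)^\perp).
$$
By Theorem \ref{cms}, $1-Q\in\cP(A,\cS)$. Hence there exists $E\in\cP(B,\cS)$.

Let $\alpha\in\ell^2$ be finitely supported and such that $x=\sum\alpha_n\mu_n^{-1}x_n$ lies in $\cM$. Put $z=Z\alpha=Vx$. Then $Bz=Ax\in\cS^\perp=\ker E^*$, so $BEz=E^*Bz=0$. Since $z\in\ov{R(B)}$, it follows that $Ez\perp z$. Therefore
$$
\|Z\alpha\|\le\|(1-E)z\|=\|(1-E)Qz\|\le C\|Y^*Z\alpha\| ,
$$
with $C$ independent of $\alpha$. These $\alpha$ form a subspace whose closure has codimension at most $d$ in $\ell^2$. As $Z\in\Phi_+$, we conclude that $Y^*Z\in\Phi_+$.
\end{proof}

\begin{rem}\label{ao}
Let $F_1,F_2,\dots$ be families of at most three vectors each, with uniformly bounded norms. We call them \emph{almost orthogonal} if $|\ip uv|\le2^{-l}$ whenever $u\in F_k$, $v\in F_l$ and $k<l$. This can be arranged inductively when each family consists of sufficiently late terms of given weakly null sequences.

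In that case the Gram matrix of all the vectors is a bounded block diagonal matrix plus a Hilbert--Schmidt one. So these vectors are the columns of a bounded operator $\Gamma$. Below we use operators of the form $\Gamma M+K$, where $M$ is a bounded matrix and $K$ is Hilbert--Schmidt. For two such operators $X$ and $Y$, the product $Y^*X$ can be computed, modulo compact operators, by dropping the terms $K$ and treating distinct families as orthogonal. We write $a_n\sim b_n$ if $\sum\|a_n-b_n\|^2<\infty$.
\end{rem}

\begin{lem}\label{scalar}
There is a complex number $c\ne0$ such that $V\approx_Ac$.
\end{lem}
\begin{proof}
We proceed in four steps.

\step{Step 1: auxiliary sequences.} No inequality $\|Vv\|\le C\|Av\|$ holds for all $v\in\cM$. Indeed, $A(\cM)=R(A)\cap\ov{R(B)}$ is dense in $\ov{R(B)}$, because $R(A)$ is dense and $\ov{R(B)}$ has finite codimension. So every $y\in\ov{R(B)}$ is a limit of vectors $Av_k=BVv_k$ with $v_k\in\cM$. The inequality would make $(Vv_k)$ convergent, so that $y\in R(B)$, whereas $R(B)$ is not closed.

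In particular $A$ is not invertible. Being injective, it has nonzero spectral values $\lambda_m\to0$. Choose unit vectors $e_m$ such that
$$
\varepsilon_m:=\|\lambda_m^{-1}Ae_m-e_m\|\to0 .
$$
The sequence $(e_m)$ is $A$-null. For $u\in\ker B$ we have $\ip{e_m}{Au}=\ip{Ae_m}{u}=o(|\lambda_m|)$, whence $\|e_m-P_\cM e_m\|=o(|\lambda_m|)$. After projecting and normalizing, we may thus suppose that $e_m\in\cM$.

Put $\nu_m=\|Ve_m\|>0$ and $h_m=Ve_m/\nu_m$. Then
$$
Bh_m=\frac{\lambda_m}{\nu_m}\,(e_m+o(1)).
$$
So $\lambda_m/\nu_m$ is bounded and $(Bh_m)$ is weakly null. Since the $h_m$ are unit vectors of $\ov{R(B)}$, the sequence $(h_m)$ is weakly null.

\step{Step 2: $\lambda_m/\nu_m\to0$.} If not, we may suppose that $\nu_m\le C|\lambda_m|$. By Step 1 there are $v_n\in\cM$ with $Av_n\to0$ and $\|Vv_n\|\to\infty$. The sequence $w_n=Vv_n/\|Vv_n\|$ is $B$-null, hence weakly null. Pass to subsequences, choosing alternately $v_1,e_1,v_2,e_2,\dots$, so that $\{w_1\},\{e_1\},\{w_2\},\{e_2\},\dots$ are almost orthogonal and
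$$
\|Av_n\|,\quad\|Vv_n\|^{-1},\quad|\lambda_n|\,\|v_n\|,\quad\varepsilon_n\quad\text{are at most } 2^{-n}.
$$
Put $x_n=e_n+\lambda_nv_n$ and $\mu_n=\lambda_n\|Vv_n\|$. With the notation of Lemma \ref{test}, $x_n\sim e_n$, $y_n\sim e_n$ and $z_n\sim w_n$. By Remark \ref{ao}, the operators $Y^*X-1$, $Z^*Z-1$ and $Y^*Z$ are compact. This contradicts Lemma \ref{test}.

\step{Step 3: the constant.} Passing to a subsequence, assume that $\nu_m\to\nu\ge0$ and $\gamma_m:=\ip{h_m}{e_m}\to\gamma$. Put $c=\nu\gamma$. We shall prove that
\begin{equation}\label{claim}
\nu>0\qquad\text{and}\qquad V\approx_Ac .
\end{equation}
This suffices, because then $|c|=\lim\|Ve_m\|=\nu>0$.

Suppose that (\ref{claim}) is false. Then there are an $A$-null sequence $(p_k)$ and weakly null sequences $(q_k)$, $(r_k)$ such that
\begin{equation}\label{pqr}
\ip{r_k-\gamma p_k}{q_k}=\gamma\qquad\text{for all } k ,
\end{equation}
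defined as follows.
\begin{enumerate}
\item[i)] If $\nu=0$, take $p_k=e_k$, $q_k=-e_k$ and $r_k=0$. Here $Vp_k\to0$.
\item[ii)] If $\nu>0$, take an $A$-null sequence with $\inf_k\|(V-c)p_k\|>0$. Put $r_k=Vp_k/\nu$, $s_k=r_k-\gamma p_k=(V-c)p_k/\nu$, and $q_k=\bar\gamma s_k/\|s_k\|^2$.
\end{enumerate}

\step{Step 4: the contradiction.} We choose indices $m_1,k_1,m_2,k_2,\dots$, in this order. From here on, the subscript $n$ refers to the index $m_n$ for $e,h,\lambda,\nu,\gamma,\varepsilon$, and to the index $k_n$ for $p,q,r$. Each index is taken so large that the families
$$
\{e_1,h_1\},\ \{p_1,q_1,r_1\},\ \{e_2,h_2\},\ \{p_2,q_2,r_2\},\ \dots
$$
are almost orthogonal and the conditions below hold. Start with $v_1=0$. Once $v_n$ is known, Step 2 allows us to choose $m_n\ge n$ with
$$
\varepsilon_n\le2^{-n},\qquad|\lambda_n|(1+\nu_n^{-1})\|v_n\|\le2^{-n},
$$
and, in case ii), $|\nu_n^{-1}-\nu^{-1}|\le2^{-n}$. Next choose $k_n$ with $\|Ap_n\|\le2^{-n}|\lambda_n|$ and, in case i), $\|Vp_n\|\le2^{-n}\nu_n$. Finally put $t_n=\ip{q_n}{p_n}$ and, using the density of $R(A)$, choose $v_{n+1}$ with
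$$
\|Av_{n+1}-(q_n-t_ne_n)\|\le2^{-n}.
$$

Define $x_n=e_n+p_n+\lambda_nv_n$, $y_n=Ax_n/\lambda_n$ and $z_n=Vx_n/\nu_n$. Our choices give
$$
x_n\sim e_n+p_n,\qquad y_n\sim e_n+q_{n-1}-t_{n-1}e_{n-1},\qquad z_n\sim h_n+r_n ,
$$
where terms with subscript $0$ are omitted. The sequence $(t_n)$ is bounded, so Remark \ref{ao} applies. The operators $X,Y,Z$ are bounded and, modulo compact operators, the only nonzero matrix entries of $Y^*X$, $Y^*Z$ and $Z^*Z$ are
$$
\begin{array}{ll}
\ip{x_n}{y_n}:\ \ 1,&\quad\ip{x_n}{y_{n+1}}:\ \ \ip{p_n}{q_n}-\bar t_n=0,\\[4pt]
\ip{z_n}{y_n}:\ \ \gamma_n,&\quad\ip{z_n}{y_{n+1}}:\ \ \ip{r_n}{q_n}-\gamma_n\ip{p_n}{q_n},\\[4pt]
\ip{z_n}{z_n}:\ \ 1+\|r_n\|^2.&
\end{array}
$$
Thus $Y^*X-1$ is compact and $Z\in\Phi_+$. By (\ref{pqr}), both entries of the second line tend to $\gamma$. So $Y^*Z-\gamma(1+J)$ is compact, where $J$ is the unilateral shift. But $1+J$ is injective and not bounded below, so $\gamma(1+J)\notin\Phi_+$ for any $\gamma$. This contradicts Lemma \ref{test}.
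\end{proof}

\begin{teo}\label{main}
Let $A$ be selfadjoint and let $B\ge0$ have non closed range. The following are equivalent:
\begin{enumerate}
\item $\cC(A)\inc\cC(B)$.
\item $R(B)$ is a subspace of finite codimension of $R(A)$, and $A^\dagger B\approx_Ac$ for some real $c\ne0$.
\end{enumerate}
In this case the codimension equals $\dim(\ker B\ominus\ker A)$, and $c>0$ if $A\ge0$.
\end{teo}
\begin{proof}
{\bf 2 $\to$ 1:} This is Proposition \ref{suff}.

\step{1 $\to$ 2:} As explained after Lemma \ref{reduce}, we may assume that $A$ is injective. Let $V$ be as in (\ref{V}). By Lemma \ref{scalar}, $V\approx_Ac_0$ for some $c_0\ne0$.

We claim that $V-it\in\Phi_+$ for every real $t$ with $it\ne c_0$. Suppose that $(V-it)x_n\to0$ for a weakly null sequence of unit vectors. Applying $B$, and using that $1-P_\cM$ has finite rank, we get $(A-itB)x_n\to0$. If $t\ne0$, the imaginary part of $\ip{(A-itB)x_n}{x_n}$ shows that $\ip{Bx_n}{x_n}\to0$, and so $Bx_n\to0$. Thus $Ax_n\to0$ whatever the value of $t$. Then $(V-c_0)x_n\to0$ and $it=c_0$, which proves the claim.

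One of the two closed imaginary half axes avoids $c_0$, so $V$ is Fredholm of index $0$. By (\ref{V}), $R(V)$ has codimension $d$, and it is contained in $\ov{R(B)}$, which also has codimension $d$. Hence $R(V)=\ov{R(B)}$ and
$$
R(B)=R(BV)=A(\cM),
$$
a subspace of codimension $d$ of $R(A)$.

The operator $W=A^\dagger B$ satisfies $WV=P_\cM$. For an $A$-null sequence $(p_n)$,
$$
c_0Wp_n-p_n=W(c_0-V)p_n-(1-P_\cM)p_n\to0 .
$$
So $W\approx_Ac$ with $c=1/c_0$. Finally, with $e_m,\lambda_m$ as in Lemma \ref{scalar},
$$
c=\lim\ip{We_m}{\lambda_m^{-1}Ae_m}=\lim\lambda_m^{-1}\ip{Be_m}{e_m}.
$$
This number is real, and it is positive if $A\ge0$.
\end{proof}

\begin{cor}\label{equal}
Let $A,B\ge0$, with $R(B)$ not closed. The following are equivalent:
\begin{enumerate}
\item $\cC(A)=\cC(B)$.
\item $\cC(A)\inc\cC(B)$ and $\ker A=\ker B$.
\item $R(A)=R(B)$ and $A^\dagger B\approx_Ac$ for some $c>0$.
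\end{enumerate}
\end{cor}
\begin{proof}
{\bf 1 $\to$ 2:} Since $R(B)$ has finite codimension in $R(A)$, the latter is not closed. So Lemma \ref{reduce} applies in both directions.

\step{2 $\to$ 3:} This follows from Theorem \ref{main}, the codimension being $0$.

\step{3 $\to$ 1:} By Theorem \ref{douglas}, the $A$-null and $B$-null sequences coincide. As $(B^\dagger A)(A^\dagger B)=P_{\ov{R(A)}}$, we get $B^\dagger A\approx_B1/c$. Now apply Proposition \ref{suff} twice.
\end{proof}

\begin{exa}
Let $A\ge0$ have non closed range.
\begin{enumerate}
\item The powers $A^t$, $t>0$, have the same kernel and distinct ranges. So none of the sets $\cC(A^t)$ is contained in another.
\item If $A$ is compact and injective, the $A$-null sequences are the weakly null ones. So an injective $B\ge0$ satisfies $\cC(B)=\cC(A)$ if and only if $B=A(c+K)$ with $c>0$ and $K$ compact.
\item On $\ell^2$, let $A=\operatorname{diag}(1/n)$ and $B=\operatorname{diag}(b_n/n)$ with $1\le b_n\le2$. These operators commute and $R(A^t)=R(B^t)$ for all $t>0$. Yet $\cC(A)=\cC(B)$ if and only if $(b_n)$ converges.
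\end{enumerate}
\end{exa}

\section{Schur complements and operators with a given range}

We now fix $\cS$ and let the positive operator vary, keeping its range. The obstruction to compatibility comes from a weighted shift which is compact on $\cH$, but acts like an ordinary shift for the seminorm $\|Ax\|$. Changes of spectrum of this kind are familiar from the theory of spaces with two norms \cite{Di}, \cite{GZ}.

\begin{lem}\label{unitary}
Let $A\ge0$ commute with $P$. If neither $A|_\cS$ nor $A|_{\cS^\perp}$ has closed range, there is a unitary operator $U$ such that $U(R(A))=R(A)$ and $U(\cS)\notin\cC(A)$.
\end{lem}
\begin{proof}
Choose $\lambda_k>0$ in the spectrum of $A|_\cS$ for odd $k$, and of $A|_{\cS^\perp}$ for even $k$, with $\rho_k:=\lambda_{k+1}/\lambda_k\le4^{-k}$ for $k\ge1$. Choose unit vectors $u_k$, in $\cS$ or $\cS^\perp$ accordingly, which lie in the spectral subspaces of $A$ for the disjoint intervals $|t-\lambda_k|\le2^{-k}\lambda_k$. Then $Au_k=\lambda_ku_k'$ and $Au_k''=\lambda_ku_k$ for vectors $u_k',u_k''$ at distance at most $2^{1-k}$ from $u_k$. Consequently
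\begin{equation}\label{inter}
A(u_k\otimes u_l)=\frac{\lambda_k}{\lambda_l}\,(u_k'\otimes u_l'')A .
\end{equation}
Define, by strongly convergent series,
$$
L=\sum u_k\otimes u_{k+1},\qquad K=2\sum\rho_k(u_k\otimes u_{k+1}-u_{k+1}\otimes u_k),
$$
$$
K'=2\sum(u_k'\otimes u_{k+1}''-\rho_k^2\,u_{k+1}'\otimes u_k'').
$$
The operators $K=-K^*$ and $K'-2L$ are compact, and $AK=K'A$ by (\ref{inter}). So the unitary $U=e^K$ and the invertible $G=e^{K'}$ satisfy $AU=GA$. Taking adjoints, $U^*A=AG^*$, whence $U(R(A))=R(A)$.

Suppose that $U(\cS)\in\cC(A)$. By Lemma \ref{basic}, $\|GAx\|\le C\|PU^*GAx\|$ for $x\in\cS$. Hence $T=PU^*G|_{\cS_1}$ is bounded below, where $\cS_1=\ov{A(\cS)}$. Note that $T$ maps $\cS_1$ into itself, because $U^*$ and $G$ leave $\ov{R(A)}$ invariant. Since $L$ maps each of $\cS$, $\cS^\perp$ into the other, $T$ is a compact perturbation of
$$
Pe^{2L}|_{\cS_1}=\cosh(2L)|_{\cS_1}=f(L^2|_{\cS_1}),\qquad f(z)=\cosh(2\sqrt z).
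$$
The entire function $f$ has only one zero in the closed unit disc, the simple zero $-\pi^2/16$. The operator $L^2|_{\cS_1}$ is the direct sum of the backward shift on $u_1,u_3,\dots$ and a zero operator. So $f(L^2|_{\cS_1})$ is Fredholm of index $1$. Then $\ker T\ne\{0\}$, a contradiction.
\end{proof}

For a projection $Q$ onto $\cS$ we have $(P-Q)^2=0$. Therefore
\begin{equation}\label{T}
T_Q=1+P-Q\ \text{ is invertible},\qquad T_Q(\cS)=\cS,\qquad QT_Q=T_QP .
\end{equation}

\begin{teo}\label{always}
For every $A\ge0$ the following are equivalent:
\begin{enumerate}
\item $\cS\in\cC(B)$ for every $B\ge0$ with $R(B)=R(A)$.
\item $\cS\in\cC(A)$, and at least one of $PAP$ and $\Sigma(P,A)$ has closed range.
\item At least one of the following holds:
\begin{enumerate}
\item[i)] $\cS^\perp+R(A)$ is closed;
\item[ii)] $\cS+\ker A$ is closed and $\cS^\perp\cap\ov{R(A)}\inc R(A)$.
\end{enumerate}
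\end{enumerate}
\end{teo}
\begin{proof}
{\bf 1 $\to$ 2:} Take $Q\in\cP(A,\cS)$ and $T=T_Q$. Since $PA(1-Q)=0$, Theorem \ref{cms} gives
$$
A_1:=T^*AT=PAP+\Sigma(P,A),
$$
which commutes with $P$. Suppose that neither summand has closed range, and let $U$ be the unitary given by Lemma \ref{unitary} for $A_1$. Then $B_1=U^*A_1U$ has range $R(A_1)=T^*R(A)$, and $\cS\notin\cC(B_1)$ by Lemma \ref{basic}. So $B=(T^*)^{-1}B_1T^{-1}$ is positive, $R(B)=R(A)$, and $\cS=T(\cS)\notin\cC(B)$. This contradicts 1.

\step{2 $\to$ 3:} If $R(PAP)=R(PA)$ is closed, so is $P^{-1}(R(PA))=\cS^\perp+R(A)$. Suppose now that $\Sigma(P,A)=A(1-Q)$ has closed range. Its kernel is $\cS+\ker A$, by Lemma \ref{basic}. So this sum is closed, and its orthogonal complement $\cS^\perp\cap\ov{R(A)}$ equals $R(A(1-Q))\inc R(A)$.

\step{3 $\to$ 1:} Condition 3 depends only on $R(A)$, so it is enough to show that $\cS\in\cC(A)$.

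Assume i); this case is known \cite{CMS4}. The range $R(PA)=\cS\cap(\cS^\perp+R(A))$ is closed, hence so is $R(AP)$. Thus $\|x\|\le C\|Ax\|$ on $\cS\ominus(\cS\cap\ker A)$. On that subspace
$$
\|Ax\|^2\le\|A\|\ip{PAx}{x}\le C\|A\|\,\|PAx\|\,\|Ax\| ,
$$
and Lemma \ref{basic} applies.

Assume ii). Put $\cM=(\cS+\ker A)^\perp\inc R(A)$ and $D=A^\dagger P_\cM$. For $y\in\cM$,
$$
\|y\|^2=\|ADy\|^2\le\|A\|\ip{ADy}{Dy}=\|A\|\ip{y}{Dy}.
$$
So $P_\cM D|_\cM$ is invertible on $\cM$, and
$$
\cH=\cM^\perp+D(\cM)=\cS+\ker A+D(\cM)\inc\cS+A^{-1}(\cS^\perp).
$$
By Theorem \ref{cms}, $\cS\in\cC(A)$.
\end{proof}

\section{The case of projections with an $A$-adjoint}

Theorem \ref{always} describes the intersection of the sets $\cC(B)$ over the positive operators with a given range. Their union turns out to be the class of subspaces considered in \cite[Remark 3.4]{CMS1}, which are called \emph{proper} in \cite{ACD2}.

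\begin{pro}\label{some}
For a selfadjoint $A$ the following are equivalent:
\begin{enumerate}
\item Some projection onto $\cS$ admits an $A$-adjoint.
\item $\cS\in\cC(B)$ for some $B\ge0$ with $R(B)=R(A)$.
\end{enumerate}
\end{pro}
\begin{proof}
{\bf 2 $\to$ 1:} If $Q\in\cP(B,\cS)$, then $Q^*$ leaves $R(B)=R(A)$ invariant.

\step{1 $\to$ 2:} Let $Q$ be such a projection, $T=T_Q$ and $D=T^*A$. By (\ref{T}), $PT^*=T^*Q^*$, so $P$ leaves $R(D)$ invariant. The operator
$$
B_1=\big(PDD^*P+(1-P)DD^*(1-P)\big)^{1/2}
$$
commutes with $P$, and its range is $R(PD)+R((1-P)D)=R(D)$. Then $B=(T^*)^{-1}B_1T^{-1}$ has range $R(A)$, and $\cS\in\cC(B)$ by Lemma \ref{basic}.
\end{proof}

\begin{teo}\label{conj}
For a selfadjoint $A$ the following are equivalent:
\begin{enumerate}
\item $R(Q)\in\cC(A)$ for every projection $Q$ which admits an $A$-adjoint.
\item $R(Q)\in\cC(A)$ for every orthogonal projection $Q$ which admits an $A$-adjoint.
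\item $A$ is semidefinite and has closed range.
\end{enumerate}
\end{teo}
\begin{proof}
{\bf 3 $\to$ 1 $\to$ 2:} The first implication follows from item 3 of Lemma \ref{basic} and item 4 of Theorem \ref{cms}. The second is trivial.

\step{2 $\to$ 3:} Suppose that $A$ is indefinite. For small $\delta>0$, the spectral subspaces of $A$ for $[\delta,\infty)$ and $(-\infty,-\delta]$ are nonzero and contained in $R(A)$. Their sum contains a vector $x$ with $\ip{Ax}{x}=0$ and $Ax\ne0$. Then $\mathbb Cx\notin\cC(A)$, although $P_{\mathbb Cx}$ leaves $R(A)$ invariant. So $A$ is semidefinite, say $A\ge0$.

Suppose that $R(A)$ is not closed. Take disjoint open intervals $I_k$ around nonzero spectral values $t_k\to0$, and let $\cS$ be the spectral subspace of $A$ for $\bigcup_kI_{2k}$. Lemma \ref{unitary} applies to $\cS$. The orthogonal projection $UPU^*$ leaves $R(A)$ invariant, so it admits an $A$-adjoint. But its range is not in $\cC(A)$, contrary to 2.
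\end{proof}

\begin{exa}
The classical reflection method for extending Sobolev functions gives a concrete instance of the failure of item 1. Let $\cH=H^2(\mathbb R)$ with the norm $\|f-f''\|_{L^2}$, and let $A=(1-d^2/dt^2)^{-1}$. Then $A\ge0$ and $\|Af\|=\|f\|_{L^2}$. Let $\cS$ consist of the functions which vanish on $(-\infty,0]$, and put
$$
Qf(t)=f(t)-3f(-t)+2f(-2t)\quad(t>0),\qquad Qf(t)=0\quad(t\le0).
$$
This is a bounded projection of $\cH$ onto $\cS$. It is also bounded for the $L^2$ norm, so it admits an $A$-adjoint by Theorem \ref{douglas}. If $f\in A^{-1}(\cS^\perp)$, then $f''=f$ on $(0,\infty)$, so there $f$ is a multiple of $e^{-t}$. Thus every $f\in\cS+A^{-1}(\cS^\perp)$ satisfies $f(0)+f'(0)=0$, and $\cS\notin\cC(A)$.
\end{exa}

\end{document}
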